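\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{tapp}{Theorem (Tapp)}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem (Pro--Wilhelm)}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A Flat That Projects to Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Riemannian submersion of a closed, non-negatively curved
$13$--manifold with a horizontal plane that exponentiates to a flat and yet
projects to a plane of positive curvature. This answers a question of Pro and
Wilhelm in the negative. We also show, with no curvature hypothesis, that this
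cannot happen if the flat is compact or, more generally, recurrent.
\end{abstract}

\maketitle

A Riemannian submersion $\pi:M\to B$ has two ways of putting positive curvature
on $B$. If $\{\tilde x,\tilde y\}$ is a horizontal lift of an orthonormal pair
$\{x,y\}$, the Horizontal Curvature Equation \cite{Gray,ONeill} reads
\[
\sec_B(x,y)=\sec_M(\tilde x,\tilde y)+3|A_{\tilde x}\tilde y|^2 ,
\]
so curvature is either inherited from $M$ or supplied by the integrability
tensor $A$. On a compact Lie group the second source never acts alone. Here and
below, a \emph{flat} is a totally geodesic isometric immersion of the Euclidean
plane.

\begin{tapp}[\cite{Tapp}]
For a Riemannian submersion of a compact Lie group with a bi-invariant metric,
horizontal planes of zero curvature project to planes of zero curvature, and
these exponentiate to flats.
\end{tapp}

Pro and Wilhelm \cite{PW} observed that this fails for general compact manifolds
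of non-negative curvature. The zero-curvature planes in their examples are not
tangent to complete flats, which led them to the following question.

\begin{problem}
Let $\pi:M\to B$ be a Riemannian submersion with $M$ compact and non-negatively
curved. Must a horizontal plane that exponentiates to a flat project to a plane
of zero curvature?
\end{problem}

They proved that the answer is yes when the holonomy fields of $\pi$ are bounded.
This covers totally geodesic fibers and isometric actions with only principal
orbits. They also noted that the answer is no for non-compact $M$, because of the
quotient map from $\R^2\times S^1$ to the Cheeger deformed plane. We know of no
later progress on the problem. We show that the answer is no in the compact case
as well, even for circle bundles.

\begin{theorem}\label{main}
Let $M^{13}=(S^7\times S^7)/S^1$ be the quotient by the diagonal Hopf action, and
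let $\pi:M\to B=\C P^3\times\C P^3$ be the natural circle bundle. There are
smooth metrics of non-negative sectional curvature on $M$ and $B$ that make $\pi$
a Riemannian submersion, and a horizontal plane $\tilde\sigma$, such that
\begin{description}
\item[1] $\exp|_{\tilde\sigma}$ is a totally geodesic isometric embedding of the
Euclidean plane, and
\item[2] $d\pi(\tilde\sigma)$ has positive curvature.
\end{description}
The metric on $M$ can be taken arbitrarily $C^\infty$--close to a fixed
non-negatively curved metric for which the fibers are the orbits of an isometric
circle action.
\end{theorem}

Thus the positive answer of \cite{PW} for isometric actions is not stable under
small perturbations within non-negative curvature. Taking products with spheres
gives examples in every dimension $\geq13$. We do not know the smallest possible
dimension.

The flat in Theorem \ref{main} is not closed, and the next result shows that this
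is unavoidable. Call a flat $F:\R^2\to M$ \emph{recurrent} if there are Euclidean
motions $\phi_n$ with $|\phi_n(0)|\to\infty$ and $d(F\circ\phi_n)_0\to dF_0$.
Flats that cover a compact surface are recurrent. So are all flats in compact
symmetric spaces, since they are orbits of abelian groups of isometries.

\begin{theorem}\label{positive}
Let $\pi:M\to B$ be a Riemannian submersion of complete manifolds, with no
assumption on curvature, and let $F$ be a flat in $M$ that is horizontal at $0$.
Suppose that either
\begin{description}
\item[1] $F$ is recurrent, or
\item[2] along some ray $t\mapsto F(tx)$, $x\neq 0$, every holonomy field $V$
satisfies $\liminf_{t\to\infty}|V(t)|/t=0$.
\end{description}
Then $F$ is everywhere horizontal and $\pi\circ F$ is a flat.
\end{theorem}

Theorem \ref{main} follows from a more precise statement, in which $K$ generates
the circle action of the bundle $\pi$ and $K^\flat$ is its metric dual.

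\begin{mainlemma}
There is an $S^1$--invariant metric on $M$ which is a $C^\infty$--limit of
metrics with the following properties. The curvature is non-negative, $\pi$ is a
Riemannian submersion onto some metric on $B$, and there is an embedded flat $F$
with
\[
F^*K^\flat=w(x)\,(x_1\,dx_2-x_2\,dx_1),\qquad w>0,
\]
in suitable linear coordinates on $\R^2$.
\end{mainlemma}

We start with an iterated Cheeger deformation of $M$ and a non-degenerate family
of horizontal flats. A perturbation makes one flat drift slowly through this
family and tilt toward the fibers as it goes. Near its origin the flat imitates
the non-compact example of \cite{PW}. The drift cannot be arranged for all flats
of the family at once, so we give the others a small amount of positive
curvature, which absorbs the errors.

Several ingredients come from earlier work. The initial metric belongs to the
tradition of Cheeger \cite{Cheeg}, M\"uter \cite{Mut} and Wilking \cite{Wilk1}.
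That non-negative curvature survives a perturbation which preserves a
non-degenerate family of flats is explained in \cite{Wilk2}, and deformations
that preserve flats are studied in \cite{PetWilh}. Removing flats by a higher
order perturbation, while minimizing over nearby planes, is the method of Brendle
and Hung \cite{BH}; see also \cite{LP}. We do not use the results of these
papers.

Theorem \ref{positive} is proven in Section 1. Section 2 contains two general
lemmas on curvature near a family of flats. The initial metric is analyzed in
Sections 3 and 4. The Main Lemma and Theorem \ref{main} are proven in Section 5.

\section{Flats That Are Horizontal}

Holonomy fields along a horizontal geodesic $c$ are the vertical Jacobi fields
with $V'=A_{\dot c}V+T_V\dot c$. They span the vertical space at each point of
$c$ \cite{GW}. The argument for Part 2 below is that of \cite{PW} (compare
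\cite{SW}), with the curvature hypothesis removed.

\begin{proof}[Proof of Theorem \ref{positive}]
Geodesics that start horizontally stay horizontal, so $dF_x(x)$ is horizontal for
every $x$.

In Case 1, write $\phi_n(x)=x_n+O_nx$, and assume that
$O_n^{-1}x_n/|x_n|\to u$. The flats $F\circ\phi_n$ converge to $F$ locally in
$C^1$. The derivative of $F\circ\phi_n$ at $x$ sends $(O_n^{-1}x_n+x)/|x_n|$ to a
horizontal vector, so $dF_x(u)$ is horizontal. Hence $F$ is horizontal off the
line $\R u$, and by continuity everywhere.

In Case 2, take an orthonormal pair $x,y$, and set $X=dF_0(x)$, $Y=dF_0(y)$,
$c(t)=F(tx)$ and $J(t)=dF_{tx}(y)$. Then $J$ is parallel and
$R(J,\dot c)\dot c=0$. So $\langle V,J\rangle''=0$ for every holonomy field $V$,
and
\[
\langle V(t),J(t)\rangle=-t\,\langle V(0),A_XY\rangle .
\]
Applied to the given ray, this shows that $A$ vanishes on $dF_0(\R^2)$. Applied
to all rays, it then shows that $F$ is horizontal.

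In both cases $\pi\circ F$ is an isometric immersion that takes lines to
geodesics.
\end{proof}

\section{Curvature Near A Family Of Flats}

Let $N$ be a submanifold of a manifold $P$, and let $X_1,X_2$ be commuting,
pointwise independent vector fields on $N$. We call their orbits \emph{leaves}.
We write $\alpha_i=\alpha(X_i)$ and $g_{ij}=g(X_i,X_j)$, and we write $\iota_i$
and $\nabla_i$ for contraction with $X_i$ and differentiation along $X_i$.
Parentheses around two indices denote the average over both orders, and
$\alpha\cdot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. For a metric $g$, set
\[
\Gamma_{ij}(g)=g(\nabla_iX_j,\,\cdot\,)\in T^*P|_N,\qquad
\Delta(g)=X_1X_2g_{12}-\tfrac12X_1X_1g_{22}-\tfrac12X_2X_2g_{11}.
\]
In coordinates with $X_i=\partial_i$ along $N$, the $\Gamma_{ij}$ are Christoffel
symbols of the first kind. So $\Gamma$ and $\Delta$ are linear in $g$ and make
sense for all symmetric tensors. The coordinate formula gives
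\begin{align}
\Gamma_{ij}(\alpha\cdot\beta)&=X_{(i}\alpha_{j)}\,\beta+X_{(i}\beta_{j)}\,\alpha
+\alpha_{(i}\iota_{j)}d\beta+\beta_{(i}\iota_{j)}d\alpha,\label{prod}\\
\Gamma_{ij}(g)|_{TN}&=\iota_{(i}d\vartheta_{j)}+\tfrac12\,dg_{ij},
\qquad\text{where }\vartheta_j=g(X_j,\,\cdot\,)|_{TN}.\label{tang}
\end{align}
Our sign convention makes $R(X,Y,Y,X)=\langle R(X,Y)Y,X\rangle$ the unnormalized
sectional curvature. We regard $\sec_g$ as a function on the Grassmannian of
$2$--planes.

\begin{lemma}\label{formulas}
Identify $\Gamma_{ij}$ with a vector by means of $g$, and put
$S_1=\nabla_1\Gamma_{22}-\nabla_2\Gamma_{12}$ and
$S_2=\nabla_2\Gamma_{11}-\nabla_1\Gamma_{12}$. Then $S_1=R(X_1,X_2)X_2$,
$S_2=R(X_2,X_1)X_1$, and
\begin{align}
R(X_1,X_2,X_2,X_1)&=\Delta+|\Gamma_{12}|^2-\langle\Gamma_{11},\Gamma_{22}\rangle,
\label{gauss}\\
(\nabla_\zeta R)(X_1,X_2,X_2,X_1)&=\langle\nabla_1S_1+\nabla_2S_2,\zeta\rangle
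\label{bianchi}\\
&\quad-R(\zeta,X_2,X_2,\Gamma_{11})-R(\zeta,X_1,X_1,\Gamma_{22})\notag\\
&\quad+R(\zeta,X_1,X_2,\Gamma_{12})+R(\zeta,X_2,X_1,\Gamma_{12}).\notag
\end{align}
The differential of $\sec_g$ at $X_1\wedge X_2$ is bounded by a multiple of the
sum of the norms of $S_1$, $S_2$ and the covector \eqref{bianchi}. In particular,
if $\Gamma(g)=0$ along a leaf, then the leaf is totally geodesic and flat,
$\sec_g$ and $d\sec_g$ vanish at its tangent planes, and $\Delta(g)$ and
$d\Delta(g)$ vanish along it.
\end{lemma}

\begin{proof}
The formulas for $S_1$ and $S_2$ are the definition of $R$. Equation
\eqref{gauss} follows from $\langle\Gamma_{22},X_1\rangle=X_2g_{12}-\frac12X_1g_{22}$
and $\langle\Gamma_{12},X_1\rangle=\frac12X_2g_{11}$. By the second Bianchi
identity, the left side of \eqref{bianchi} equals
\[
(\nabla_1R)(\zeta,X_2,X_2,X_1)+(\nabla_2R)(X_1,\zeta,X_2,X_1).
\]
Expanding by the Leibniz rule gives the right side.

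The vectors $S_1,S_2$ give the derivative of $R(X_1,X_2,X_2,X_1)$ when the two
vectors vary, and \eqref{bianchi} gives it when the foot point varies. The claim
about $d\Delta$ follows because the last two terms of \eqref{gauss} are quadratic
in $\Gamma$.
\end{proof}

Now suppose that $(P,g_0)$ is compact and non-negatively curved, and that a
compact group $\GG$ acts on it freely by isometries. For a $\GG$--invariant
metric $g$, let $\HH(g)$ be the manifold of $2$--planes that are $g$--orthogonal
to the orbits.

\begin{definition}
A \emph{zero plane} is a plane in $\HH(g_0)$ on which $\sec_{g_0}$ vanishes. A
submanifold $Z$ of zero planes is \emph{clean} if the Hessian of
$\sec_{g_0}|_{\HH(g_0)}$ has kernel exactly $TZ$ along $Z$.
\end{definition}

Near a clean submanifold there are no other zero planes.

\begin{lemma}\label{taylor}
Let $Z$ be clean, let $Z_0\subset Z$ be compact, and let $\kappa>0$. There are a
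constant $C$ and a neighborhood $W$ of $Z_0$ in the Grassmannian with the
following property. Suppose that $g$ is $\GG$--invariant and sufficiently close
to $g_0$, and that $\Phi$ is a map from $Z$ to the Grassmannian that is
sufficiently $C^1$--close to the inclusion. Then for each $w\in W\cap\HH(g)$
there is a nearby $w_1\in\Phi(Z)$ with
\[
\sec_g(w)\geq\sec_g(w_1)-C\,|d\sec_g(w_1)|^2-\kappa\,\dist(w_1,\HH(g))^2 .
\]
\end{lemma}

\begin{proof}
The statement is local. Choose coordinates $(z,u,v)$ on the Grassmannian with
$\HH(g_0)=\{v=0\}$ and $Z=\{u=v=0\}$. Then $\HH(g)$ and $\Phi(Z)$ are
$C^1$--small graphs over these sets. Let $w_1\in\Phi(Z)$ have the same
$z$--coordinate as $w$. Write $w-w_1=(0,U,V)$ and $d=\dist(w_1,\HH(g))$. Then
$|V|\leq C_1d+o(1)|U|$.

The Hessian $H$ of $\sec_{g_0}$ at $(z,0,0)$ is non-negative, and it is positive
definite in $u$. So there are $c,C_2>0$ such that, for every $c_1\in(0,1]$,
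\[
H(U,V)\geq c_1H(U,V)\geq c_1\big(c|U|^2-C_2|V|^2\big).
\]
Given $c_1$, take $W$ small and $g$ close to $g_0$. Taylor's formula gives
\[
\sec_g(w)-\sec_g(w_1)\geq-|d\sec_g(w_1)|\,(|U|+|V|)+\tfrac14c_1c\,|U|^2-c_1C_3d^2,
\]
with $C_3$ independent of $c_1$. Choose $c_1$ small in terms of $\kappa$ and
complete the square.
\end{proof}

\section{The Zero Planes Of The Initial Metric}

Fix a unit vector $e\in\C^4$. Let $G=U(4)$, and let $L\cong U(3)$ be the subgroup
that fixes $e$. Give $\mathfrak u(4)$ the inner product
$\frac12\operatorname{Re}\operatorname{tr}(Q^*Q')$, and let $Q^L$ denote the
projection of $Q$ to the Lie algebra of $L$. Let $t>0$ be small, with $1/t$ an
integer. Set
\[
P=S^7\times S^7\times G\times L .
\]
Let $g_0$ be the product of the unit round metrics and the bi-invariant metrics
on $G$ and $L$ multiplied by $1/(2t)$ and $1/t$ respectively. The group
$\GG=G\times L\times S^1$ acts freely and isometrically by
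\[
(a',l',z)(p,q,a,l)=(za'p,\ za'q,\ l'aa'^{-1},\ ll'^{-1}),
\]
with quotient map $\rho:P\to M$, $\rho(p,q,a,l)=[lap,laq]$. Two more isometric
actions commute with $\GG$. The group $L$ acts by left multiplication on the last
factor. The circle acts by the Hopf action on the first factor; its generator is
again called $K$, and it induces the circle action of $\pi$.

From now on, \emph{horizontal} and \emph{vertical} refer to $\rho$ unless we say
otherwise, and \emph{invariant} means invariant under $\GG$ and $K$.

Every $\GG$--orbit contains points $(p,q,1,l)$. The horizontal vectors there are
\begin{equation}\label{hor}
\big(\xi_1,\ \xi_2,\ 2t\,Q(\xi),\ t\,l\,Q(\xi)^L\big),\qquad
\langle\xi_1,\ii p\rangle+\langle\xi_2,\ii q\rangle=0,
\end{equation}
where $Q(\xi)=\xi_1p^*-p\xi_1^*+\xi_2q^*-q\xi_2^*$. We name such a vector by
$\xi=(\xi_1,\xi_2)$. The unnormalized curvature of two of them is a positive
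combination of the squared norms of
\begin{equation}\label{four}
\xi_1\wedge\xi_1',\qquad\xi_2\wedge\xi_2',\qquad[Q(\xi),Q(\xi')],\qquad
[Q(\xi)^L,Q(\xi')^L].
\end{equation}
The first two vanish exactly when the plane has a basis $(\xi_1,0)$, $(0,\xi_2)$
with $|\xi_1|=|\xi_2|=1$. By \eqref{hor} we then have $p^*\xi_1=q^*\xi_2=0$. Let
$Q_1$ and $Q_2$ be the values of $Q$ on this basis, and put
$Q(x)=x_1Q_1+x_2Q_2$. If the last two terms of \eqref{four} vanish as well, the
plane is tangent to the horizontal flat
\begin{equation}\label{flat}
x\mapsto\big(e^{x_1Q_1}p,\ e^{x_2Q_2}q,\ e^{2tQ(x)},\ l\,e^{tQ(x)^L}\big).
\end{equation}
Note that $K$ is orthogonal to every zero plane.

Let $N\subset P$ consist of the points that are equivalent, under $\GG$ and $K$,
to some $(p,q,1,l)$ with
\begin{equation}\label{frame}
p=\frac{u_2+u_3}{\sqrt2},\qquad q=\frac{u_1+u_3}{\sqrt2},\qquad
e=f_1u_1+f_2u_2,\qquad|f_1|>2|f_2|>0,
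\end{equation}
for a unitary basis $u_1,\dots,u_4$. At such a point, let $X_1,X_2$ be the
horizontal vectors $(Q_1p,0)$ and $(0,Q_2q)$, where
\begin{equation}\label{Qs}
Q_1=\ii(u_2u_2^*-u_3u_3^*),\qquad Q_2=\ii(u_1u_1^*-u_3u_3^*).
\end{equation}

\begin{lemma}\label{zeros}
At a point \eqref{frame} the zero planes are
\begin{description}
\item[1] the plane $X_1\wedge X_2$,
\item[2] the plane $E$ for which $\xi_1$ and $\xi_2$ are tangent to the geodesic
of $\C P^3$ through $[p]$ and $[q]$, and
\item[3] one further plane $E'$, which occurs only if
$|f_2|^2=2\operatorname{Re}(f_1\bar f_2)$.
\end{description}
Near each of them the zero planes form a clean submanifold, which the foot point
map embeds in $P$. For all these planes, $\xi_1$ and $\xi_2$ lie in
$\spn_\C\{p,q,e\}$.
\end{lemma}

\begin{proof}
In this proof, $Q_1$ and $Q_2$ belong to an arbitrary zero plane. Both have
eigenvalues $\ii,-\ii,0,0$. The vector $p$ lies in the sum of the two non-zero
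eigenlines of $Q_1$ and has components of equal length along them. The same holds
for $q$ and $Q_2$. Since $Q_1$ and $Q_2$ commute, they share none, one, or both
of these lines.

Sharing none forces $p^*q=0$, whereas $p^*q=\frac12$. Sharing both means
$Q_2=\pm Q_1$, and this gives $E$. If they share one, then up to sign they have
the form \eqref{Qs} for a unitary basis $u_k'$ that satisfies the first two
equations of \eqref{frame}. The vectors $u_1',u_2',u_3'$ are determined by the
unit vector $n'=(u_1'+u_2'-u_3')/\sqrt3$, which is orthogonal to $p$ and $q$:
\begin{equation}\label{un}
u_3'=\tfrac13\big(\sqrt2(p+q)-\sqrt3\,n'\big),\qquad
u_2'=\sqrt2\,p-u_3',\qquad u_1'=\sqrt2\,q-u_3'.
\end{equation}

Let $c_i$ be the component of $Q_ie$ orthogonal to $e$. Because $[Q_1,Q_2]=0$, we
have $[Q_1^L,Q_2^L]=c_1c_2^*-c_2c_1^*$. This vanishes exactly when $c_1$ and
$c_2$ are dependent over $\R$, that is, when $e$ is an eigenvector of
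\[
Q(x)=\ii\operatorname{diag}(x_2,\,x_1,\,-x_1-x_2,\,0)
\]
for some $x\neq0$. Equivalently, $e$ has at most two non-zero coordinates in the
basis $u_k'$. If $e\in\spn\{u_k',u_4'\}$ with $k=1$, $2$ or $3$, then $p^*e=0$,
$q^*e=0$ or $p^*e=q^*e$ respectively. All three are excluded by \eqref{frame}. So
$e$ has exactly two non-zero coordinates, both among the first three.

Put $n=(u_1+u_2-u_3)/\sqrt3$. Since $n^*e=(f_1+f_2)/\sqrt3\neq0$, the vectors
$p,q,e$ span both $\spn\{u_1,u_2,u_3\}$ and $\spn\{u_1',u_2',u_3'\}$. Hence
$n'=(1+w)n$ with $|1+w|=1$, and \eqref{un} gives
\[
u_3'^*e=-\tfrac13\bar w(f_1+f_2),\qquad
u_k'^*e=f_k+\tfrac13\bar w(f_1+f_2)\quad(k=1,2).
\]
The first vanishes only for $w=0$, which gives $X_1\wedge X_2$. The second
vanishes for at most one $w$, and $|1+w|=1$ then means
$|f_k|^2=2\operatorname{Re}(f_1\bar f_2)$. For $k=1$ this contradicts
$|f_1|>2|f_2|$. For $k=2$ it gives $E'$, with $w\neq0$.

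To prove cleanness we linearize the four terms of \eqref{four} in turn. The
linearizations of the first two force the plane to keep a basis
$(\xi_1,0),(0,\xi_2)$ to first order.

Next, $(p,\xi_1)\mapsto Q_1$ and $(q,\xi_2)\mapsto Q_2$ are submersions onto an
adjoint orbit. For variations $[Y,Q_1]$ and $[Y',Q_2]$, the linearized third
equation says that $\alpha(Q_1)\alpha(Q_2)(Y-Y')_\alpha=0$ for each root
$\alpha$. The component $Y_\alpha$ is irrelevant when $\alpha(Q_1)=0$, and
likewise for $Y'_\alpha$. So we may take $Y=Y'$, and the variation is tangent to
the simultaneous conjugates of $(Q_1,Q_2)$.

For $E$ the fourth equation holds on all these conjugates. For the other two
planes we fix $Q_1,Q_2$ and vary $e$ instead, with $\dot e\perp e$. Choose $x$ so
that $e$ lies in the two-dimensional eigenspace $\Lambda$ of $Q(x)$, with
eigenvalue $\lambda$. For $x'$ independent of $x$, the component $c'$ of $Q(x')e$
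orthogonal to $e$ is a non-zero vector in $\Lambda$. The linearized equation is
$(Q(x)-\lambda)\dot e\in\R c'$. Its left side is orthogonal to $\Lambda$, so
$\dot e\in\Lambda$. Moving $e$ within $\Lambda$ preserves the equation, and
cleanness follows.

Finally, $E$ depends smoothly on its foot point. For the other two families, $n'$
is a multiple of the component of $e$ orthogonal to $p$ and $q$. By \eqref{un},
the equation $u_k'^*e=0$ determines this multiple as a smooth function of the
foot point. So the foot point map is an embedding.
\end{proof}

Thus $N$ is a submanifold, and $X_1,X_2$ are smooth vector fields on it that are
preserved by $\GG$, $K$ and $L$. Their flow is \eqref{flat}, so they commute and
$\Gamma(g_0)=0$. Let $Z$ be the clean manifold of planes $X_1\wedge X_2$. Put
$I=|f_1|^2$, and let $N_c$ be the compact part of $N$ where $0.85\leq I\leq0.95$.

We next introduce coordinates. Fix a unitary basis $e,v,u_3,u_4$, and set
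$u_1=\sqrt I\,e+\sqrt{1-I}\,v$ and $u_2=\sqrt{1-I}\,e-\sqrt I\,v$. Let
$\ell(y,s')$, with $y\in\R^2$ and $s'\in\R^4$, be a local section of $L$ over its
flag manifold, defined for $|y|\leq4$ and small $s'$. We choose it so that
$\ell(y,0)$ is real in the basis $v,u_3,u_4$ and $y\mapsto[\ell(y,s')u_4]$ is an
immersion. The points
\begin{equation}\label{slice}
\Big(\frac{e^{\ii\theta_1}u_2+e^{\ii\theta_3}u_3}{\sqrt2},\
\frac{e^{\ii\theta_2}u_1+e^{\ii\theta_4}u_3}{\sqrt2},\ 1,\
\ell(y,s')\,e^{\ii\theta_0vv^*}\Big)
\end{equation}
form a slice for the action of $G\times L\subset\GG$ on an open subset of $N$.
Indeed, the image of such a point in $M$ determines the lines
$\ell e^{\ii\theta_0vv^*}\C u_k$ smoothly, hence $(I,y,s',\theta_0)$. It then
determines $\theta_1,\dots,\theta_4$ up to a common shift, which is the action of
$S^1\subset\GG$. So $N/\GG$ is fibered by $4$--tori.

To move \eqref{flat} back to the slice, apply $l'=e^{-\ii t(x_1+x_2)u_3u_3^*}$
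and $a'=l'e^{2tQ(x)}$. We find that $x_1X_1+x_2X_2$ fixes $I,y,s'$ and has
components
\begin{equation}\label{speed}
\begin{gathered}
\dot\theta_0=t\big(Ix_1+(1-I)x_2\big),\qquad
\dot\theta_1=(1+2t)x_1,\qquad\dot\theta_2=(1+2t)x_2,\\
\dot\theta_3=-x_1-3t(x_1+x_2),\qquad\dot\theta_4=-x_2-3t(x_1+x_2).
\end{gathered}
\end{equation}
We extend the coordinate fields of the slice by $\GG$--invariance. The fields
$\partial_{y_1},\partial_{y_2}$ commute with $X_1,X_2$, because they move each
level set of $(I,y,s')$ by elements of $L$.

At a point $(p,q,1,l)$ near $N$, the reflection of $\C^4$ in the hyperplane
$\spn\{p,q,e\}$ belongs to $L$. It determines an involution in $\GG\times L$ that
fixes the point. This splits $TP$ near $N$ smoothly into \emph{even} and
\emph{odd} vectors. The field $K$ and the planes of Lemma \ref{zeros} are even.

\begin{lemma}\label{indep}
If $t$ is small, then at each point \eqref{slice} of $N_c$ the images in $TM$ of
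$X_1$, $X_2$, $K$, $\partial_{\theta_0}$, $\partial_{y_1}$, $\partial_{y_2}$, of
$E$, and of $E'$ when it occurs, are linearly independent.
\end{lemma}

\begin{proof}
The fields $\partial_{y_i}$ move the hyperplane $l\spn\{p,q,e\}$ in independent
directions, and the other vectors do not move it to first order. So we may omit
the $\partial_{y_i}$. By compactness it suffices to treat the limit $t=0$, in
which \eqref{hor} projects to $l\xi$. We work modulo $K$, that is, in
$\C P^3\times\C P^3$, and we choose phases so that \eqref{frame} holds.

Put $\zeta=f_1\bar f_2$. In the first factor, $\ii p$ and $X_1$ span
$\R\ii u_2+\R\ii u_3$. Modulo this space and up to real factors,
\[
\partial_{\theta_0}\equiv\ii\zeta u_1,\qquad E\equiv2u_1-u_2+u_3,\qquad
E'\equiv\ii w(u_1+u_2-u_3).
\]
The first two are independent, which settles the case where $E'$ does not occur.

If $E'$ occurs, the last two are independent. Their real span meets $\C u_1$ in
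$\R\,\ii w'u_1$, where $w'=w+2\ii\operatorname{Im}w\neq0$. So a linear relation
forces $\zeta\in\R w'$. The same computation in the second factor, with $u_1$ and
$u_2$ interchanged, forces $\bar\zeta\in\R w'$. But
$0<\operatorname{Re}\zeta=\frac12|f_2|^2<|\zeta|$, so $\zeta$ and $\bar\zeta$ are
independent over $\R$.
\end{proof}

We fix such a $t$ for the rest of the paper.

\section{Almost Parallel Normal Fields}

The odd part of $TP|_N$ contains four mutually orthogonal complex line bundles.
Two are $\C u_4$ in the first and in the second sphere. The other two are the
root spaces $\{zu_ku_4^*-\bar zu_4u_k^*\}\subset T_1G$ for $k=2$ and $k=1$. They
are parallel along the leaves. Assign to them, in this order, the indices
$j=1,2,1,2$ and the numbers $c=1,1,t^2,t^2$. A vector $\nu$ in one of them
satisfies
\begin{equation}\label{root}
R(\nu,X_j)X_j=c\,\nu,\qquad R(\nu,X_i)X_{i'}=0\quad\text{for }(i,i')\neq(j,j).
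\end{equation}

\begin{lemma}\label{parallel}
Given $\varpi_0>0$, there is a rational $I_0\in(0.85,0.95)$ such that, on the
coordinate region where $I$ is near $I_0$, each of the four bundles has an
invariant unit section with
\[
\nabla_i\nu=\varpi_i\,\ii\nu,\qquad|\varpi_i|<\varpi_0,
\]
where $\varpi_i$ depends only on $I$.
\end{lemma}

\begin{proof}
On the slice, take $e^{\ii\theta_1}u_4$ and $e^{\ii\theta_2}u_4$ in the two
spheres, and the normalized root vectors with $z=1$. These extend to invariant
sections. Parallel transport along \eqref{flat}, carried back to the slice, fixes
$u_4$ and acts on the two root spaces by $\mathrm{Ad}(e^{tQ(x)})$. So for these
sections the linear forms $\varpi(x)=\varpi_1x_1+\varpi_2x_2$ are
\[
(1+2t)x_1,\qquad(1+2t)x_2,\qquad-tx_1,\qquad-tx_2 .
\]
At $x=(1,1)$ they all take values in $t\mathbb Z$.

We may multiply each section by $e^{\ii\chi}$, where $\chi$ is an integer
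combination of $\theta_0$, $\theta_1-\theta_3$ and $\theta_2-\theta_4$. This adds
$\dot\chi$ to $\varpi$. By \eqref{speed}, $\dot\theta_0=t$ at $(1,1)$, so we can
make $\varpi$ a multiple of $x_1-x_2$. The combinations
$\theta_1-\theta_3-\theta_2+\theta_4$ and $\theta_1-\theta_3-(2/t+8)\theta_0$
have derivatives
\[
(2+2t)(x_1-x_2)\qquad\text{and}\qquad\big(2+5t-(2+8t)I\big)(x_1-x_2).
\]
For irrational $I$ these generate a dense subgroup of $\R(x_1-x_2)$. So we can
make all four forms small at an irrational $I$. They stay small nearby, and we
take $I_0$ there.
\end{proof}

The number $\varpi_0$ will be specified in Lemma \ref{estimate}. Put
$s=(s',I-I_0)\in\R^5$. The \emph{box} is the part of $N$ where $|y|\leq4$ and
$|s|\leq s_0$, for a small $s_0$, and $N'$ is the part of the box where $s=0$.

On $N'$ the speeds \eqref{speed} are rational, and $K$ is independent of $X_1$
and $X_2$. So there is a $\GG$--invariant integer combination $\tau$ of the
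$\theta_k$ with
\[
X_1\tau=X_2\tau=0\ \text{ on }N',\qquad K\tau=m\neq0 .
\]
We extend functions on the box to a neighborhood in $P$ by means of an
equivariant tubular projection.

Let $\mathcal U$ be a small invariant neighborhood of the box. By Lemma
\ref{zeros}, each zero plane over $\mathcal U$ that is not in $Z$ belongs to one
of the clean families through $E$ or $E'$. We call these the \emph{other} zero
planes.

\begin{definition}
A $1$--form on $\mathcal U$ is \emph{admissible} if it vanishes on the other zero
planes.
\end{definition}

The form $g_0(K,\cdot)$ is admissible, and so is every form that vanishes on even
vectors. Moreover, every invariant section of the dual of $\ker ds\subset TN$
extends to an invariant admissible form. To see this, note that locally the other
zero planes lie in at most two smooth plane fields. By Lemma \ref{indep} these
are independent of each other and of $\ker ds$. So local extensions exist, and we
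patch and average them. We fix invariant admissible forms $\omega^1,\omega^2$
such that, on the box,
\[
\omega^i(X_j)=\mathbf 1_{i=j},\qquad\omega^i(K)=\omega^i(\partial_{y_1})=\omega^i(\partial_{y_2})=0 .
\]

For $\nu$ in one of the four line bundles, with index $j$ and number $c$, define
a covector $\mathcal B\nu$ by
\[
(\mathcal B\nu)(\xi)=-c^{-1}\langle\nu,\nabla_{\xi^\top}X_j\rangle,
\]
where $\xi^\top$ is the projection of $\xi$ to $TN$. The involution preserves $N$
and $X_j$, and $\nu$ is odd. So $\mathcal B\nu$ vanishes on even vectors.

\begin{lemma}\label{forms}
Let $\nu$ be a section from Lemma \ref{parallel}, or $\ii$ times one. There is an
invariant admissible form $b$ such that, along the box, $b=\mathcal B\nu$ and
\begin{equation}\label{db}
\iota_i\,db=\mathbf 1_{i=j}\,\nu^\flat+\varpi_i\,\mathcal B(\ii\nu).
\end{equation}
In particular, $b(X_1)=b(X_2)=b(K)=0$ there.
\end{lemma}

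\begin{proof}
Extend $\mathcal B\nu$ to an invariant form $b$ that vanishes on even vectors.
Let $\xi$ be tangent to $N$ and commute with $X_1$ and $X_2$. Then
$db(X_i,\xi)=X_i\,b(\xi)$ and $\nabla_i\nabla_\xi X_j=R(X_i,\xi)X_j$. Together
with \eqref{root}, this gives \eqref{db} on $TN$.

Now add $\sum_iF_i\omega^i$ to $b$, where the $F_i$ are invariant functions that
vanish on $N$. Along $N$ this leaves $b$ unchanged and adds $-dF_i$ to
$\iota_idb$. So we can arrange \eqref{db} in the normal directions as well.
\end{proof}

We have eight orthonormal sections at our disposal. We use seven of them,
$\nu_1,\dots,\nu_7$, with forms $b_r$ and indices $j(r)$, labeled so that
$j(6)=1$ and $j(7)=2$. Put $\bar\jmath(r)=3-j(r)$.

In the rest of the paper the data depend on a parameter $\eta\to0$. We write
$O(D)$ for a tensor along $N$ which, together with its covariant derivatives of
order at most three along the leaves, is bounded pointwise by a constant times
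$D$. The constant is independent of $\eta$, and the function $D$ need not be
continuous.

\begin{lemma}\label{estimate}
There is a $\varpi_0>0$, depending only on $g_0$, for which the following holds.
Let $g$ be $\GG$--invariant metrics, $X_1',X_2'$ commuting fields on $N$, and
$b_r'$ forms, which converge smoothly to $g_0$, $X_i$ and $b_r$ as $\eta\to0$.
Assume that $g=g_0$ and $X_i'=X_i$ near the points of $N$ outside the interior of
the box. Compute $\Gamma$, $\Delta$ and $\iota_i$ with the $X_i'$. Suppose that
there are functions $\gamma_{r,i}$ and $D$ on the box such that
\begin{description}
\item[1] $\Gamma_{ij}(g)=\sum_r\gamma_{r,(i}\iota_{j)}db_r'+O(D)$,
\item[2] $|g(X_i',V)-\sum_r\gamma_{r,i}\,b_r'(V)|\leq\mathrm{const}\cdot D\,|V|$
for vertical $V$,
\item[3] $X_j'\gamma_{r,i}=O(D)$, and
$\sum_r\gamma_{r,\bar\jmath(r)}^2\geq\frac12|\gamma|^2$.
\end{description}
Then there are a constant $C$ and a neighborhood $W$ of $Z|_{N_c}$, both
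independent of $\eta$, with the following property. If $\eta$ is small and
\begin{equation}\label{goal}
\Delta(g)+\tfrac1{16}|\gamma|^2-CD^2\geq0\quad\text{on the box},
\end{equation}
then $\sec_g\geq0$ on $W\cap\HH(g)$.
\end{lemma}

\begin{proof}
Let $C_0$ denote constants that depend only on $g_0$ and $N_c$, and not on the
sections $\nu_r$. Put
$\Theta_{ij}=\sum_r\gamma_{r,(i}\mathbf 1_{j)=j(r)}\,\nu_r^\flat$. The bundle map
$\mathcal B$ is fixed, and the $\varpi_i$ are constant on the leaves of $X$. So
by \eqref{db} and Hypotheses 1 and 3, the tensor $\Gamma(g)-\Theta$ and the first
two leafwise derivatives of $\Gamma(g)$ are bounded by
\[
\mathcal E=(C_0\varpi_0+o(1))|\gamma|+CD .
\]
Since the $\nu_r$ are orthonormal for $g_0$, we have in that metric
\[
|\Theta_{12}|^2-\langle\Theta_{11},\Theta_{22}\rangle
=\tfrac14\sum_r\gamma_{r,\bar\jmath(r)}^2\geq\tfrac18|\gamma|^2 .
\]
By \eqref{root}, the four curvature terms in \eqref{bianchi} vanish when we
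substitute $\Theta$ for $\Gamma$ and use $g_0$ and the $X_i$. So at
$w_1=X_1'\wedge X_2'$, Lemma \ref{formulas} and Hypothesis 2 give
\begin{gather*}
R(X_1',X_2',X_2',X_1')\geq\Delta(g)+\big(\tfrac18-o(1)\big)|\gamma|^2
-C_0\mathcal E(|\gamma|+\mathcal E),\\
|d\sec_g(w_1)|\leq C_0\mathcal E,\qquad\dist(w_1,\HH(g))\leq C_0|\gamma|+CD .
\end{gather*}

Apply Lemma \ref{taylor} to $Z_0=Z|_{N_c}$, with
$\Phi(X_1\wedge X_2)=X_1'\wedge X_2'$. First choose $\kappa$ small in terms of
$C_0$. This fixes the constant of Lemma \ref{taylor}. Then choose $\varpi_0$
small in terms of that constant and $C_0$. For small $\eta$, the lower bound of
Lemma \ref{taylor}, multiplied by $|X_1'\wedge X_2'|^2$, is then at least the
left side of \eqref{goal}. Outside the box that lower bound is zero.
\end{proof}

We fix this $\varpi_0$, and with it the $\nu_r$, the $b_r$, the box and $\tau$.

\section{The Drifting Flat}

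For small $\eta>0$, put
\[
\mu=\eta^{3/2},\qquad\delta=\eta^3,\qquad\epsilon=\eta^9 .
\]

\subsection*{The drift}
Let $\Psi:\R^2\to\{|y|<1\}$ be the diffeomorphism with
$\Psi^{-1}(y)=\varrho(|y|)\,y/|y|$. Here $\varrho'>0$, $\varrho(r)=r$ for
$r\leq\frac12$, and $\varrho(r)=e^{1/(1-r)}$ near $r=1$. Set
\[
Y_i=\Psi_*\partial_i,\qquad\lambda_i=Y_i\log\frac{\varrho(|y|)}{|y|},\qquad
(k_1,k_2)=\delta f(|y|)\,(-y_2,y_1),
\]
where $f$ is smooth, equals $1$ on $[0,1]$, and is supported in $[0,2)$.

The $Y_i$ and $\lambda_i$ vanish to infinite order at $|y|=1$, and we extend them
by zero. Then $Y_1$ and $Y_2$ commute, and $\lambda$ is supported in the
\emph{annulus} $\frac12\leq|y|\leq1$. On the unit disk, $(\varrho/|y|)k$ is a
rotation field in the coordinates $\Psi^{-1}(y)$. Therefore
\begin{equation}\label{killing}
Y_{(i}k_{j)}=-k_{(i}\lambda_{j)} .
\end{equation}

Choose invariant cutoff functions $\varphi$ and $\varphi_0$ with compact support
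in $\mathcal U$. On $N$ they depend only on $(y,s)$ and are supported in the
interior of the box. The function $\varphi$ equals $1$ near
$\{|y|\leq2\}\cap N'$. On $N$ it depends only on $s$ where $|y|\leq2$, and it is
supported in the \emph{inner region} $\{|y|\leq3,\ |s|\leq s_0/2\}$. The function
$\varphi_0$ equals $1$ on the inner region. Define
\[
X_i'=X_i+\epsilon\varphi Y_i,\qquad
b_r'=b_r-\epsilon\varphi\sum_ib_r(Y_i)\,\omega^i .
\]
The $X_i'$ commute, and they annihilate $s$, $\varphi$ and $\varphi_0$. On the
box we have $\omega^i(X_j')=\mathbf 1_{i=j}$ and $b_r'(X_j')=b_r'(K)=0$. From now
on, leaves, $\Gamma$ and $\Delta$ refer to the $X_i'$.

\subsection*{An invariant metric}
The forms $\vartheta_i=g_0(X_i,\cdot)|_{TN'}$ descend to $N'/\GG$. By
\eqref{hor}, they are constant on the fields $\partial_{\theta_k}$. They vanish
on the $\partial_{y_k}$, because $Q(x)^L$ is diagonal in the basis $v,u_3,u_4$,
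while $\ell^{-1}d\ell$ is real and skew when $s'=0$. So the $\vartheta_i$ are
closed. Also, $g_0(X_i,X_j)$ is constant on $N'$.

Fix invariant admissible extensions of the restrictions of $d\tau$ and
$g_0(\partial_{y_k},\cdot)$ to $\ker ds$. Using them, extend
$k_i\,d\tau/m-\epsilon g_0(Y_i,\cdot)$ to an admissible form $\alpha^i$. Put
\[
h_1=\sum_i\omega^i\cdot\alpha^i+\epsilon^2\sum_{i,j}g_0(Y_i,Y_j)\,\omega^i\otimes\omega^j .
\]
Then
\begin{equation}\label{dual}
(g_0+h_1)(X_i',\cdot)=\vartheta_i+\frac{k_i}m\,d\tau\quad\text{on }TN' .
\end{equation}
So \eqref{tang}, applied to $N'$, shows that
$\Gamma_{ij}(g_0+h_1)-\frac\epsilon mY_{(i}k_{j)}\,d\tau$ vanishes on $TN'$.
Choose invariant functions $F_{ij}$ that vanish on $N'$ and whose differentials
along $N'$ are twice this difference, depending linearly on it. Put
$h_2=\sum F_{ij}\,\omega^i\otimes\omega^j$. Since
$\Gamma_{ij}(h_2)=-\frac12dF_{ij}$ on $N'$, equation \eqref{killing} gives
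\begin{equation}\label{defect}
\Gamma_{ij}\big(g_0+\varphi(h_1+h_2)\big)=-\frac\epsilon m\,k_{(i}\lambda_{j)}\,d\tau
\quad\text{along }N' .
\end{equation}
Now define the invariant metric
\[
g_1=g_0+\varphi(h_1+h_2)+T_1,\qquad
T_1=\eta\varphi_0\sum_{r=1}^5s_r\;\omega^{\bar\jmath(r)}\cdot b_r' .
\]
The term $T_1$ will give positive curvature to the leaves off $N'$.

\subsection*{A shear along the fibers}
Let $K^\flat=g_1(K,\cdot)$ and $\beta=\varphi(\beta_1+\beta_2+\beta_3)$, where
\[
\beta_1=-\frac{\epsilon\sin2\tau}{2m}\sum_j\lambda_j\omega^j,\qquad
\beta_2=\eta\sin\tau\,(b_6'+b_7'),\qquad
\beta_3=-\frac\mu2\sin^2\tau\;K^\flat .
\]
The first form will cancel \eqref{defect} where $\sin\tau=0$. The other two will
give positive curvature where $\sin\tau\neq0$. Our metric on $P$ is
\[
g(\xi,\xi')=g_1\big(\xi+\beta(\xi)K,\ \xi'+\beta(\xi')K\big).
\]
It is $\GG$--invariant, so it induces a metric on $M$, and $g\to g_0$ smoothly as
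$\eta\to0$. The map $\xi\mapsto\xi+\beta(\xi)K$ is the identity modulo $K$. Hence
$g$ induces the same inner product on $TP/\ker d(\pi\circ\rho)$ as the invariant
metric $g_1$. It follows that $\pi$ is a Riemannian submersion.

\begin{lemma}\label{near}
For small $\eta$, we have $\sec_g\geq0$ on the $g$--horizontal planes in a
neighborhood of $Z|_{N_c}$ that does not depend on $\eta$. At the points of $N'$
where $\sin\tau=0$, the leaves are $g$--horizontal and $\Gamma(g)=0$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma \ref{estimate}. Let $\epsilon_1$ equal
$\epsilon$ where $|y|\leq1$ and $0$ elsewhere. Let $\epsilon_2$ equal $\epsilon$
on the annulus and $0$ elsewhere. Set
\[
D=|\sin\tau|\,\big(\epsilon_2+\eta\delta\epsilon_1+\mu|k|\big)+\delta|s|
\]
on the inner region, and $D=0$ on the rest of the box. Set
\[
\gamma_{r,i}=\eta\varphi_0s_r\,\mathbf 1_{i=\bar\jmath(r)}\quad(r\leq5),\qquad
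\gamma_{6,i}=\gamma_{7,i}=\eta\varphi\sin\tau\;k_i .
\]
We have $X_i'\tau=O(|s|)$ and $X_i'k_j=O(\delta\epsilon_1)$, so Hypothesis 3
holds. Put $\tilde k_i=K^\flat(X_i')$. The term $T_1$ does not contribute to
$\tilde k$, so $\tilde k$ has size $\delta$ in every $C^l$ norm. By \eqref{dual},
$\tilde k=k+O(\delta|s|)$.

Write $g=g_2+T_1+T_2+T_3+T_4$, where
\begin{gather*}
g_2=g_0+\varphi(h_1+h_2+K^\flat\cdot\beta_1),\qquad
T_2=\varphi K^\flat\cdot\beta_2,\\
T_3=-\mu\varphi\sin^2\tau\;K^\flat\otimes K^\flat,\qquad
T_4=g_1(K,K)\,\beta\otimes\beta .
\end{gather*}
We treat these terms in turn.

\emph{The term $T_1$.} By \eqref{prod}, it contributes exactly the terms $r\leq5$
of the sums in Hypotheses 1 and 2, and $\Delta(T_1)=0$. Outside the inner region
it is the only perturbation, so \eqref{goal} holds there. From now on we work in
the inner region.

\emph{The metric $g_2$.} At points of $N'$ with $\sin\tau=0$, equation
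\eqref{prod} gives
$\Gamma_{ij}(K^\flat\cdot\beta_1)=\frac\epsilon mk_{(i}\lambda_{j)}\,d\tau$. So
by \eqref{defect} and \eqref{dual}, $\Gamma(g_2)=0$ and the leaves are
$g_2$--horizontal on the set
\[
N''=\{z\in N':\ \sin\tau=0,\ \text{or }y\text{ is not in the annulus}\},
\]
which is a union of leaves. By Lemma \ref{formulas}, $\Delta(g_2)$ and
$d\Delta(g_2)$ vanish on $N''$. If we put $\epsilon=0$ in the construction, all
of this holds on the whole of $N'$.

In every $C^l$ norm, $(g_2,X')$ is within a constant times $\delta$ of $(g_0,X)$,
and within a constant times $\epsilon$ of its version with $\epsilon=0$. Expand
first in $s$ and then, on $N'$, in $\tau$. We obtain
\[
\Gamma(g_2)=O(\epsilon_2|\sin\tau|+\delta|s|),\qquad
|\Delta(g_2)|\leq C\big(\epsilon_2\sin^2\tau+\delta|s|^2\big).
\]
The first bound also holds for $g_2(X_i',V)$ when $V$ is a vertical unit vector.

\emph{The term $T_2$.} Put $b'=b_6'+b_7'$. Since $b'(X_i')=0$, we have
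$\Delta(T_2)=0$, and \eqref{prod} gives
\[
\Gamma_{ij}(T_2)=\eta\varphi\Big(\sin\tau\;\tilde k_{(i}\iota_{j)}db'
+\sin\tau\;X'_{(i}\tilde k_{j)}\,b'+\tilde k_{(i}X'_{j)}(\sin\tau)\,b'\Big).
\]
Also, $T_2(X_i',V)=\eta\varphi\sin\tau\;\tilde k_i\,b'(V)$. Up to $O(D)$, these
are the terms $r=6,7$ of the sums in Hypotheses 1 and 2.

\emph{The term $T_3$.} By \eqref{prod}, each term of $\Gamma(T_3)$ contains a
factor $\mu$, a factor $\sin\tau$ or a leafwise derivative of it, and a factor
$\tilde k$ or a leafwise derivative of it. So $\Gamma(T_3)=O(D)$, and likewise
for $T_3(X_i',V)$.

Next, $\Delta(T_3)$ is $-\mu\varphi$ times a quadratic form in the leafwise
$2$--jet of $\sin\tau\;\tilde k$. This jet is $\sin\tau$ times the $2$--jet of
$k$ along $\epsilon Y$, plus $O(\delta|s|)$. Where $|y|\leq\frac12$, we have
$Y_i=\partial_{y_i}$ and $k=\delta(-y_2,y_1)$, so
\[
Y_1Y_2(k_1k_2)-\tfrac12Y_1Y_1(k_2^2)-\tfrac12Y_2Y_2(k_1^2)=-3\delta^2 .
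\]
Hence
\[
\Delta(T_3)\geq3\mu\delta^2\epsilon^2\sin^2\tau\;\mathbf 1_{|y|\leq1/2}
-C\big(\epsilon_2\sin^2\tau+D^2\big).
\]

\emph{The term $T_4$.} We have $\beta(X_i')=O(D)$. So $\Gamma(T_4)=O(D)$,
$T_4(X_i',V)=O(D)$, and $|\Delta(T_4)|\leq CD^2$.

This proves Hypotheses 1 and 2. They imply the second claim of the lemma, because
$\gamma$ and $D$ vanish at those points.

On the inner region, $\varphi k=k+O(\delta|s|)$, so
$|\gamma|^2\geq\frac12\eta^2(|s|^2+\sin^2\tau\,|k|^2)$. The left side of
\eqref{goal} is therefore at least
\begin{multline*}
\big(\tfrac1{32}\eta^2-C\delta\big)|s|^2\\
+\sin^2\tau\Big[\big(\tfrac1{32}\eta^2-C\mu^2\big)|k|^2
+3\mu\delta^2\epsilon^2\,\mathbf 1_{|y|\leq1/2}
-C\eta^2\delta^2\epsilon_1^2-C\epsilon_2\Big].
\end{multline*}
We have $\delta=\mu^2=\eta^3$, so the coefficients of $|s|^2$ and $|k|^2$ are at
least $\eta^2/64$ for small $\eta$. For $|y|>1$ there are no negative terms. For
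$|y|<\frac12$ the bracket is positive because $\eta^2=o(\mu)$. On the annulus
$|k|\geq\delta/2$, and the bracket is positive because
$\epsilon=o(\eta^2\delta^2)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
We first show that $\sec_g\geq0$ on $\HH(g)$ for small $\eta$. Outside a compact
subset of $\mathcal U$ that does not depend on $\eta$, we have $g=g_0$. Over that
subset, Lemma \ref{near} takes care of the planes near $Z$.

The tensor $g-g_0$ is a sum of products of two admissible forms. So the other
zero planes remain horizontal. By \eqref{prod}, $\Gamma(g)$ still vanishes along
the flats \eqref{flat} tangent to them. By Lemma \ref{formulas}, $\sec_g$ and
$d\sec_g$ vanish at these planes. Lemma \ref{taylor}, with $\Phi$ the inclusion,
then gives $\sec_g\geq0$ on the $g$--horizontal planes in a fixed neighborhood of
them.

Away from these neighborhoods, $\sec_{g_0}$ has a positive lower bound on the
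horizontal planes over our compact set. So $\sec_g>0$ there for small $\eta$. By
the Horizontal Curvature Equation, $M$ and $B$ are non-negatively curved.

Now take $z\in N'$ with $y=0$ and $\tau=0$, and let $\hat F:\R^2\to P$ be its
orbit under the flows of $X_1'$ and $X_2'$. Along $\hat F$ we have $s=0$,
$\tau=0$ and $y=\Psi(\epsilon x)$. By Lemma \ref{near}, $\hat F$ is a horizontal
flat for a constant inner product on $\R^2$. So $F=\rho\circ\hat F$ is a flat in
$M$. It is an embedding, because $y\circ F$ is a diffeomorphism onto the open
unit disk.

Along $\hat F$ we have $g=g_1$, and $X_i'$ is horizontal. So the inner product of
$K$ with $dF(\partial_i)$ in $M$ is $k_i$. Since $k=\delta(-y_2,y_1)$ and
$y=\Psi(\epsilon x)$ is a positive multiple of $x$, the form $F^*K^\flat$ is as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the flat of the Main Lemma, let $v_i=dF_0(\partial_i)$, and let
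$\tilde\sigma=\spn\{v_1,v_2\}$. The form $F^*K^\flat$ vanishes at the origin, so
$\tilde\sigma$ is horizontal for $\pi$. Also, $F=\exp\circ\,dF_0$, which proves
Part 1.

The form $K^\flat$ annihilates the horizontal distribution of $\pi$. Hence
\[
-2\langle K,A_{v_1}v_2\rangle=dK^\flat(v_1,v_2)=2w(0)\neq0 .
\]
So $A_{v_1}v_2\neq0$, and the Horizontal Curvature Equation shows that
$d\pi(\tilde\sigma)$ has positive curvature.
\end{proof}

\end{document}
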